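# On the K-theory of enveloping algebras of Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quillen proved that the enveloping algebra of a finite dimensional Lie algebra has the same K-theory as the ground field. We study this statement for complex Lie superalgebras, whose enveloping algebras usually have infinite global dimension. We prove it for every finite dimensional Lie superalgebra up to a uniquely divisible summand. For a classical simple Lie superalgebra, this summand vanishes in all degrees if and only if the superalgebra is not $\mathfrak{psl}(n|n)$, $\mathfrak{spe}(n)$ or $\mathfrak{psq}(2n)$.

In particular, finitely generated projective modules over the enveloping algebras of $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$ and the exceptional Lie superalgebras are stably free. Using the ghost centre, we show that stable freeness fails for a Lie superalgebra of dimension $(1|4)$.

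## 1. Introduction

**1.1.** Let $\mathfrak g_0$ be a finite dimensional complex Lie algebra. By a theorem of Quillen [Q], the inclusion $\mathbb C\to U(\mathfrak g_0)$ induces an isomorphism on all K-groups. In degree zero this solves the stable form of Serre's problem: every finitely generated projective $U(\mathfrak g_0)$-module is stably free. The proof rests on the regularity of the symmetric algebra.

Now let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a finite dimensional complex Lie superalgebra with $\mathfrak g_1\ne0$, and put $U=U(\mathfrak g)$. We work with $\mathbb Z_2$-graded $U$-modules. Such a module is called free if it is a sum of copies of $U$ and of its parity shift $\Pi U$. Let $K_n(\mathfrak g)$, $n\in\mathbb Z$, be the K-groups of the category of finitely generated projective modules. The modules $U$ and $\Pi U$, together with the augmentation, give a decomposition
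$$K_n(\mathfrak g)=K_n(\mathbb C)\oplus K_n(\mathbb C)\oplus N_n(\mathfrak g).$$
We say that *Quillen's theorem holds for $\mathfrak g$* if $N_n(\mathfrak g)=0$ for all $n$. The equality $N_0(\mathfrak g)=0$ means that all finitely generated projective modules are stably free.

The difficulty comes from the self-commuting cone
$$X=\{x\in\mathfrak g_1\mid [x,x]=0\}.$$
If $0\ne x\in X$, then $U$ is free over $\mathbb C[x]/(x^2)$, so it has infinite global dimension and Quillen's argument does not apply. Such elements exist in every classical simple Lie superalgebra except $\mathfrak{osp}(1|2n)$. Gorelik [G, 4.5] showed that, in the basic classical case, they destroy another fundamental property of enveloping algebras, Kostant's separation theorem. We show that Quillen's theorem largely survives.

**Theorem A.** *For every $\mathfrak g$, the homotopy K-theory of $\mathfrak g$ is $K(\mathbb C)\oplus K(\mathbb C)$. All the groups $N_n(\mathfrak g)$ are $\mathbb Q$-vector spaces, so Quillen's theorem holds with finite coefficients.*

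**Theorem B.** *Quillen's theorem holds for*
$$\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (m\ne n),\quad \mathfrak{osp}(m|2n),\quad D(2,1;\alpha),\quad F(4),\quad G(3),$$
$$\mathfrak q(n),\quad \mathfrak{psq}(2n+1),\quad \mathfrak{pe}(n)\ (n\ge2).$$
*For the remaining classical simple Lie superalgebras $\mathfrak{psl}(n|n)$, $\mathfrak{spe}(n)$ and $\mathfrak{psq}(2n)$, one has $N_k(\mathfrak g)\ne0$ for infinitely many $k$.*

Thus, for the superalgebras in the first list, every finitely generated module of finite projective dimension has a finite free resolution. For a general $\mathfrak g$ the group $N_0(\mathfrak g)$ can be non-zero; see 5.6. We do not decide whether it vanishes for the three families in the second list.

**1.2.** The K-theory considered here is different from the Grothendieck ring of finite dimensional representations, which is described in [SV] and [GSS]. For the homological properties of $U$, in particular in the case $X=0$, see [M, Chapter 17]. The cone $X$ and its orbits were studied by Duflo and Serganova [DS]; see also [GHSS].

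Several of our tools are adapted from earlier work. The duality of Section 3 is a version of those of Bernstein, Gelfand and Gelfand [BGG] and of Kapranov [Ka]. The hypersurface which appears in it is a noncommutative analogue of the one used by Isik [I]. The use of resolution of singularities for homotopy K-theory follows the example of Haesemeyer [H]. The slices of 5.2 are modelled on Slodowy slices, as treated in [GG]. The proof of Theorem 2.3 relies on Weibel's action of Witt vectors [W1], [W2].

**1.3. Content of the paper.** In Section 2 we prove that a non-negatively graded $\mathbb Q$-algebra whose Euler derivation is inner has the K-theory of its component of degree zero. No regularity or finiteness is assumed.

In Section 3 we reduce the computation of $K_n(\mathfrak g)$ to a local problem on the projective space $\mathbb P(\mathfrak g_1)$. In Section 4 we solve this problem for homotopy K-theory and obtain Theorem A.

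In Section 5 we find inner gradings near the points of $X$. This gives a general sufficient condition for Quillen's theorem (Theorem 5.3). We also find an obstruction (Proposition 5.5.1). Together they yield Theorem B.

## 2. Inner gradings

**2.1. Notation.** We denote by $K$ the non-connective K-theory spectrum and by $KH$ homotopy K-theory. The letter $E$ stands for either of them. For a ring $C$ we write $E(C)=E(\operatorname{Perf}C)$. All triangulated categories carry their natural dg enhancements.

Let $\widetilde U$ be obtained from $U$ by adjoining an involution $\theta$ which commutes with $\mathfrak g_0$ and anticommutes with $\mathfrak g_1$. Graded $U$-modules are the same as $\widetilde U$-modules, so $K_n(\mathfrak g)=K_n(\widetilde U)$. The homotopy K-theory of $\mathfrak g$ is $KH(\widetilde U)$.

We use the following standard facts.

**(K1)** The functor $E$ commutes with filtered colimits, is additive on exact triangles of functors, and takes exact sequences of categories to cofibre sequences [BGT]. A localization of compactly generated categories whose kernel is generated by compact objects gives an exact sequence of the categories of compact objects [TT], [N].

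**(K2)** Let $C$ be a non-negatively filtered algebra whose zeroth term $O$ is the coordinate ring of a smooth affine variety. Assume that $\operatorname{gr}C$ is the symmetric algebra of a finitely generated projective $O$-module. Then $C$ is regular noetherian and $K(O)\simeq K(C)\simeq KH(C)$; see [Q, §6, Theorem 7].

**(K3)** The functor $KH$ is unchanged on factoring out a nilpotent ideal. For two-sided ideals $I,J\subset C$, it takes the square formed by $C/(I\cap J)$, $C/I$, $C/J$ and $C/(I+J)$ to a cartesian square. For $\mathbb Q$-algebras, $K\to KH$ is an equivalence with finite coefficients [W3].

**(K4)** For an associative $\mathbb Q$-algebra $C$, write $K_n(C[s])=K_n(C)\oplus NK_n(C)$. Then $NK_n(C)$ is a continuous module over the big Witt vectors of $\mathbb Q$ [W1], [W2]. Consequently it is a direct sum of $\mathbb Q$-vector spaces indexed by $i\ge1$, and for $r\in\mathbb Q$ the substitution $s\mapsto rs$ acts on the $i$-th summand by $r^i$.

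**2.2.** For a $\mathbb Z$-graded algebra $C$, let $\operatorname{Perf}^{gr}C$ be the category of perfect complexes of graded modules. We write $\langle j\rangle$ for the twists of the grading.

If $C$ is non-negatively graded, the modules $C\langle j\rangle$ give a semi-orthogonal decomposition of this category into copies of $\operatorname{Perf}C_0$. By (K1), induction gives an equivalence
$$\bigoplus_{j\in\mathbb Z}E(C_0)\simeq E(\operatorname{Perf}^{gr}C).\tag{1}$$

**2.3. Theorem.** *Let $C=\bigoplus_{i\ge0}C_i$ be a graded $\mathbb Q$-algebra. Assume that some $h\in C_0$ satisfies $[h,c]=ic$ for all $i$ and all $c\in C_i$. Then $K(C_0)\to K(C)$ is an equivalence.*

*Proof.* Let $M$ be the kernel of the split surjection $K_n(C)\to K_n(C_0)$. The homomorphism $C\to C[s]$ which sends $c\in C_i$ to $cs^i$ identifies $M$ with a direct summand of $NK_n(C)$. Hence $M$ is a $\mathbb Q$-vector space.

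Replace $(C,h)$ by $(C[y],h+y)$, where $y$ is a central variable of degree zero. The old group $M$ is a retract of the new one. We may therefore assume that $a(h)$ is not a zero divisor for any non-zero polynomial $a\in\mathbb Q[u]$.

For $a\in\mathbb Q[u]$ put
$$\rho_a(c)=c\,a(h)a(h+1)\cdots a(h+i-1),\qquad c\in C_i.$$
Since $hc=c(h+i)$, this is an endomorphism of the graded algebra $C$, equal to the identity on $C_0$. Note that $\rho_1$ is the identity and $\rho_0$ is the projection onto $C_0$. Writing $a^+(u)=a(u+1)$, we have
$$a(h)\rho_a(c)=\rho_{a^+}(c)\,a(h).$$

Let $C^a$ be the bimodule $C$ with the right action twisted by $\rho_a$. For $a\ne0$, right multiplication by $a(h)$ gives an exact sequence of bimodules
$$0\to C^{a^+}\to C^a\to C/Ca(h)\to0.$$
The last term is perfect as a left module, and it is annihilated on the right by $C_i$ for all $i>0$. Tensoring with it therefore factors through the functor $C_0\otimes_C-$. By additivity,
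$$(\rho_a)_*=(\rho_{a^+})_*\quad\text{on }M.\tag{2}$$

Fix $\alpha\in M$. For $a,b\in\mathbb Q[u]$, the same formula defines a homomorphism $\rho_{a+sb}:C\to C[s]$. By (K4), the function $r\mapsto(\rho_{a+rb})_*\alpha$ on $\mathbb Q$ is a polynomial with coefficients in $M$. In particular,
$$\varphi(p,r)=(\rho_{pu+r})_*\alpha$$
is polynomial in each of the variables $p,r\in\mathbb Q$.

For $p\ne0$, equation (2) gives $\varphi(p,r+p)=\varphi(p,r)$. A periodic polynomial is constant, so $\varphi(p,1)=\varphi(p,0)$. Both sides are polynomials in $p$, so this equality also holds for $p=0$. It then reads $\alpha=(\rho_0)_*\alpha=0$. ∎

## 3. Reduction to the projective space

In this section we assume that $[\mathfrak g_1,\mathfrak g_1]\ne0$. Put $U_0=U(\mathfrak g_0)$.

**3.1.** Let $R$ be the algebra generated by $U_0$, $\mathfrak g_1$ and a central element $t$, with the relations
$$ax-xa=[a,x],\qquad xy+yx=t[x,y]\qquad(a\in\mathfrak g_0,\ x,y\in\mathfrak g_1).$$
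Grade it by placing $U_0$, $\mathfrak g_1$ and $t$ in degrees $0$, $1$ and $2$. By the PBW theorem, $R\cong U_0\otimes\Lambda\mathfrak g_1\otimes\mathbb C[t]$ as a left $U_0[t]$-module. Put $\bar R=R/tR$.

Setting $t=1$ identifies graded $R[t^{-1}]$-modules with $\widetilde U$-modules. Let $\mathcal T_R\subset\operatorname{Perf}^{gr}R$ be the thick subcategory generated by the $\bar R\langle j\rangle$. By (K1) there is a cofibre sequence
$$E(\mathcal T_R)\to E(\operatorname{Perf}^{gr}R)\to E(\widetilde U).\tag{3}$$

Let $\{x_i\}$ and $\{\xi_i\}$ be dual bases of $\mathfrak g_1$ and $\mathfrak g_1^*$. Let $S=\mathbb C[\xi_i]$ be the ordinary commutative polynomial algebra, with its natural $\mathfrak g_0$-action. Form the smash product $B=S\# U_0$, graded by the degree in $S$, and put
$$W=\tfrac12\sum_{i,j}\xi_i\xi_j\,[x_i,x_j]\in B,\qquad A=B/WB.$$
The element $W$ is $\mathfrak g_0$-invariant. As a vector field on $\mathfrak g_1$ it is zero, by the identity $[[x,x],x]=0$. Hence it is central in $B$. It is non-zero, and $B$ is a domain.

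Let $Q=B\otimes\Lambda\mathfrak g_1$ be the Koszul complex, with differential $b\otimes\omega\mapsto\sum b\xi_i\otimes x_i\wedge\omega$. Let $\mathcal T_B\subset\operatorname{Perf}^{gr}B$ and $\mathcal T_A\subset\operatorname{Perf}^{gr}A$ be the thick subcategories generated by the twists of $Q$ and of $A\otimes_BQ$ respectively.

**3.2. Koszul duality.** Let $(M,d_M)$ be a bounded complex of finitely generated graded $R$-modules which are projective over $U_0$. Write $M^p_j$ for its part of cohomological degree $p$ and internal degree $j$.

Consider the $B$-module $S\otimes M=B\otimes_{U_0}M$. Place $S_k\otimes M^p_j$ in cohomological degree $p+j$ and internal degree $k-j$. On this space put
$$\delta=(-1)^j\,1\otimes d_M+\sum_i\xi_i\otimes x_i.$$
The operator $\delta$ is $B$-linear, has cohomological degree $1$, and preserves the internal degree. The relations of $R$ give $\delta^2=tW$. Thus
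$$\Phi(M)=(A\otimes_{U_0}M,\ \delta)$$
is a complex of graded $A$-modules. If $tM=0$, then $\bar\Phi(M)=(S\otimes M,\delta)$ is already a complex, and $\Phi(M)=A\otimes_B\bar\Phi(M)$. One has $\bar\Phi(\bar R)=Q$.

Both constructions are dg functors. They preserve short exact sequences, and hence bounded acyclic complexes, so they pass to the derived categories. They commute with twists up to a shift and a change of sign of the twist.

**3.2.1. Proposition.** *These functors give equivalences $\bar\Phi:\operatorname{Perf}^{gr}\bar R\to\mathcal T_B$ and $\Phi:\mathcal T_R\to\mathcal T_A$. They identify the restriction functor $\operatorname{Perf}^{gr}\bar R\to\mathcal T_R$ with the induction functor $\mathcal T_B\to\mathcal T_A$.*

*Proof.* Only full faithfulness needs a proof. Let $L$ be a complex of graded $B$-modules which are free over $S$. The complex $\operatorname{Hom}_B(Q,L)$ is the Koszul complex of the $\xi_i$ on $L$. Hence evaluation at $1\in Q$ gives a quasi-isomorphism
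$$\operatorname{Hom}_B(Q,L)\to L\Big/\sum_i\xi_iL.\tag{4}$$

For $L=\bar\Phi(M)$, the part of internal degree zero of the target is $M_0=\operatorname{RHom}^{gr}_{\bar R}(\bar R,M)$. This proves that $\bar\Phi$ is fully faithful.

For $\Phi$, take $L=(S\otimes M)\oplus\varepsilon(S\otimes M)$, where the symbol $\varepsilon$ has cohomological degree $-1$ and internal degree $2$. Put
$$d(m+\varepsilon m')=\delta m+Wm'-\varepsilon(\delta m'+tm).$$
Then $d^2=0$. The map $L\to\Phi(M)$ which sends $m+\varepsilon m'$ to the class of $m$ is a quasi-isomorphism, since its kernel is contracted by $Wm+\varepsilon m'\mapsto\varepsilon m$. By (4) we obtain natural equivalences
$$\operatorname{RHom}^{gr}_A(\Phi\bar R,\Phi M)\simeq\operatorname{Hom}^{gr}_B(Q,L)\simeq\operatorname{fib}(t:M_0\to M_2)\simeq\operatorname{RHom}^{gr}_R(\bar R,M).$$

Precompose them with the map induced by $\Phi$. The result is a natural endomorphism of the functor represented by $\bar R$, and it fixes $\operatorname{id}_{\bar R}$. By Yoneda's lemma it is the identity. Since the twists of $\bar R$ generate $\mathcal T_R$, the functor $\Phi$ is fully faithful on $\mathcal T_R$. ∎

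**3.3. Localization.** Let $\mathbb P=\operatorname{Proj}S$ be the space of lines in $\mathfrak g_1$, and let $\Gamma$ be the identity component of $\operatorname{Aut}\mathfrak g$. The coordinates of $[x,x]$ generate a non-zero $\Gamma$-stable ideal sheaf $\mathcal I$ on $\mathbb P$, with zero set $\mathbb PX$.

By equivariant principalization [Wl], there is a $\Gamma$-equivariant composite of blow-ups with smooth centres, $\pi:\mathbb P'\to\mathbb P$, such that $\mathcal I\mathcal O_{\mathbb P'}$ is the ideal of a divisor whose support has simple normal crossings. The components of this divisor are $\Gamma$-stable, since $\Gamma$ is connected.

Let $Y$ be an open subset of $\mathbb P$ or of $\mathbb P'$. The Lie algebra $\mathfrak g_0$ acts on $Y$ by vector fields. Put $\mathcal B_Y=\mathcal O_Y\# U_0$, and define a sheaf of rings $\mathcal A_Y$ by the exact sequence
$$0\to\mathcal O(-2)\otimes\mathcal B_Y\xrightarrow{\ W\ }\mathcal B_Y\to\mathcal A_Y\to0,\tag{5}$$
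where $\mathcal O(1)$ is pulled back from $\mathbb P$.

Explicitly, suppose that $\xi$ trivializes $\mathcal O(1)$ on an affine $Y$. Then $\mathcal A(Y)$ is the quotient of the domain $\mathcal B(Y)$ by the element
$$w=\xi^{-2}W\in\mathcal O(Y)\otimes\mathfrak g_0.$$
This element commutes with $\mathcal O(Y)$, satisfies $[\mathfrak g_0,w]\subset\mathcal O(Y)w$, and its coordinates generate $\mathcal I\mathcal O_Y$.

Consider the derived categories of $\mathcal B_Y$-modules and of $\mathcal A_Y$-modules with quasi-coherent cohomology over $\mathcal O_Y$. Their forgetful functors to $\mathcal O_Y$-modules are conservative and preserve direct sums. The left adjoints, given by induction, do not enlarge supports. By [TT], both categories are therefore compactly generated by the objects induced from perfect complexes of $\mathcal O_Y$-modules. The same holds with supports in any closed subset.

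Let $E(\mathcal B_Y)$ and $E(\mathcal A_Y)$ be the values of $E$ on the categories of compact objects. For affine $Y$ they are the values of $E$ on the rings of sections. Put
$$F_E(Y)=\operatorname{cofib}\big(E(\mathcal B_Y)\to E(\mathcal A_Y)\big).$$
By (K1), for open subsets $V,V'$ we have the Mayer–Vietoris fibre sequence
$$F_E(V\cup V')\to F_E(V)\oplus F_E(V')\to F_E(V\cap V').\tag{6}$$

**3.3.1. Proposition.** *If $F_E(\mathbb P)=0$, then the modules $U$ and $\Pi U$ give an equivalence $K(\mathbb C)\oplus K(\mathbb C)\to E(\widetilde U)$.*

*Proof.* Sheafification on $\mathbb P$ is a localization of the derived category of graded $B$-modules. Its kernel consists of the complexes supported at the origin of $\mathfrak g_1$, and is generated by the twists of $Q$. The same holds for $A$. We obtain a morphism of cofibre sequences
$$\begin{array}{ccccc}
E(\mathcal T_B)&\to&E(\operatorname{Perf}^{gr}B)&\to&E(\mathcal B_{\mathbb P})\\
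\downarrow&&\downarrow&&\downarrow\\
E(\mathcal T_A)&\to&E(\operatorname{Perf}^{gr}A)&\to&E(\mathcal A_{\mathbb P}).
\end{array}$$
The middle arrow is an equivalence by (1), since $A_0=B_0=U_0$. The right arrow is an equivalence by assumption, hence so is the left one. By 3.2.1, the map $E(\operatorname{Perf}^{gr}\bar R)\to E(\mathcal T_R)$ is an equivalence.

Now apply (1) to $\bar R$ and to $R$. Since $\bar R$ is the cone of multiplication by $t$, the sequence (3) identifies $E(\widetilde U)$ with the cofibre of $1-q^2$ on $\bigoplus_{\mathbb Z}E(U_0)$, where $q$ shifts the summands. This cofibre is the sum of the summands with indices $0$ and $1$. Finally, $E(U_0)\simeq K(\mathbb C)$ by (K2). ∎

**3.3.2. Lemma.** *Let $O$ be the coordinate ring of a smooth affine variety with a $\mathfrak g_0$-action, and let $C=O\# U_0$. Let $v\in O\otimes\mathfrak g_0$ vanish nowhere, commute with $O$, and satisfy $[\mathfrak g_0,v]\subset Ov$. Then $C/(v)$ is projective over $O$, and $E(C)\to E(C/(v))$ is an equivalence.*

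*Proof.* The element $v$ is normal, and its symbol is not a zero divisor in $\operatorname{gr}C$. Hence $\operatorname{gr}(C/(v))$ is the symmetric algebra of the projective module $(O\otimes\mathfrak g_0)/Ov$. Apply (K2) to both algebras. ∎

## 4. Homotopy K-theory

In 4.1 and 4.2 we keep the assumptions of Section 3.

**4.1. Lemma.** *One has $F_{KH}(\mathbb P')=0$.*

*Proof.* By (6), it suffices to treat an affine open subset $Y$ on which $\mathcal O(1)$ is trivial and the components of the divisor have equations $f_1,\dots,f_r$. Put $O=\mathcal O(Y)$ and $C=\mathcal B(Y)$.

We have $w=fv$, where $f$ is a monomial in the $f_i$ and $v$ vanishes nowhere. The ideals $Of_i$ are $\mathfrak g_0$-stable, so $v$ satisfies the assumptions of 3.3.2.

For a $\mathfrak g_0$-stable ideal $J\subset O$, let $H(J)$ be the cofibre of
$$KH(C/JC)\to KH\big(C/(JC+vC)\big).$$
Both $C$ and $C/(v)$ are flat over $O$. By (K3), the spectrum $H(J)$ depends only on the radical of $J$, and there are fibre sequences
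$$H(J\cap J')\to H(J)\oplus H(J')\to H(J+J').$$
By 3.3.2, $H(J)=0$ whenever $O/J$ is smooth. All intersections of components of our divisor are smooth, so induction on the number of components gives $H(Of)=0$.

Since $C/(v)$ is torsion-free over $O$, we have $(f)\cap(v)=(fv)$ in $C$. By (K3), the map $KH(C/(fv))\to KH(C/(v))$ has the same cofibre as $KH(C/(f))\to KH(C/(f,v))$. That cofibre is $H(Of)=0$. The map $KH(C)\to KH(C/(v))$ is an equivalence by 3.3.2. Hence so is $KH(C)\to KH(C/(w))$. ∎

**4.2. Lemma.** *If $F_E(\mathbb P')=0$, then $F_E(\mathbb P)=0$.*

*Proof.* The map $\pi$ is a morphism of ringed spaces for both $\mathcal B$ and $\mathcal A$. Consider the derived functors $\pi^*$ and $\pi_*$. The first one commutes with induction from $\mathcal O$ to $\mathcal B$ and from $\mathcal B$ to $\mathcal A$.

So does the second one. For induction from $\mathcal O$ to $\mathcal B$, this holds because $\mathcal B\otimes_{\mathcal O}\mathcal F=U_0\otimes_{\mathbb C}\mathcal F$ as a complex of sheaves. For induction from $\mathcal B$ to $\mathcal A$, it follows from (5) and the projection formula. Since $\pi$ is a proper morphism of smooth varieties, both functors therefore preserve compact objects.

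One has $\pi_*\mathcal O_{\mathbb P'}=\mathcal O_{\mathbb P}$. It follows that $\pi_*\mathcal B_{\mathbb P'}=\mathcal B_{\mathbb P}$ and $\pi_*\mathcal A_{\mathbb P'}=\mathcal A_{\mathbb P}$. Compact objects are locally perfect, so $\pi_*\pi^*$ is the identity on them.

Thus, on each homotopy group, the map $E(\mathcal B_{\mathbb P})\to E(\mathcal A_{\mathbb P})$ is a retract of the corresponding map for $\mathbb P'$. A retract of an isomorphism is an isomorphism. ∎

**4.3. Proof of Theorem A.** If $[\mathfrak g_1,\mathfrak g_1]\ne0$, then $KH(\widetilde U)\simeq K(\mathbb C)\oplus K(\mathbb C)$ by 4.1, 4.2 and 3.3.1. Otherwise $\mathfrak g_1$ generates a nilpotent ideal of $\widetilde U$ with quotient $U_0\times U_0$, and the same conclusion follows from (K3) and (K2).

Hence the $N_n(\mathfrak g)$ are the homotopy groups of the fibre of $K(\widetilde U)\to KH(\widetilde U)$. By (K3), multiplication by any positive integer is bijective on them. ∎

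## 5. The case of classical Lie superalgebras

In 5.1–5.3 the superalgebra $\mathfrak g$ is subject only to the condition $[\mathfrak g_1,\mathfrak g_1]\ne0$.

**5.1. Notation.** Let $z\in\mathfrak g_0$ be such that $\operatorname{ad}z$ is diagonalizable on $\mathfrak g$ with integer eigenvalues. Denote the eigenspaces in $\mathfrak g_0$ and $\mathfrak g_1$ by $\mathfrak g_0(i)$ and $\mathfrak g_1(i)$. Let $m$ be the largest eigenvalue on $\mathfrak g_1$. Put
$$\mathfrak n=\bigoplus_{i<0}\mathfrak g_0(i),\qquad G^-=\exp(\operatorname{ad}\mathfrak n)\subset\Gamma.$$
The group $G^-$ is unipotent, with Lie algebra $\mathfrak n$.

**Definition.** A non-zero element $x\in\mathfrak g_1$ is *$z$-extremal* if $m>0$, $x\in\mathfrak g_1(m)$, and the map $\mathfrak n\to\mathfrak g_1$, $a\mapsto[a,x]$, is injective. It is *extremal* if it is $z$-extremal for some $z$.

**5.2.** Let $x$ be $z$-extremal. Choose $\xi\in\mathfrak g_1^*$ which vanishes on $\mathfrak g_1(<m)$ and satisfies $\xi(x)=1$. Identify the chart $\{\xi\ne0\}$ of $\mathbb P$ with the hyperplane $\{\xi=1\}$ of $\mathfrak g_1$.

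Choose a graded complement $\mathfrak s$ to $[\mathfrak n,x]$ in $\mathfrak g_1(<m)$. Let $\Omega$ be any affine neighbourhood of $x$ in $\mathfrak g_1(m)\cap\{\xi=1\}$ such that
$$\mathfrak g_1(<m)=[\mathfrak n,v]\oplus\mathfrak s\qquad\text{for all }v\in\Omega.$$
Then $Y=\Omega+\mathfrak g_1(<m)$ is an affine open subset of $\mathbb P$.

**5.2.1. Lemma.** *The map $G^-\times\Omega\times\mathfrak s\to Y$, $(g,v,u)\mapsto g(v+u)$, is an isomorphism. For every $f\in\mathcal O(G^-\times\Omega)\subset\mathcal O(Y)$, the open set $Y_f=\{f\ne0\}$ satisfies $F_K(Y_f)=0$.*

*Proof.* The element $z$ acts on the coordinate $\eta/\xi$, where $\eta\in\mathfrak g_1(i)^*$, with weight $m-i\ge0$. Choose exponential coordinates $q_1,\dots,q_r$ on $G^-$, dual to a basis of $\mathfrak n$ of weights $-d_1,\dots,-d_r$, and give $q_i$ the weight $d_i>0$.

The coordinate rings of the source and of the target are graded polynomial algebras over $\mathcal O(\Omega)$, with generators of positive weight. Our map respects these structures. Its linear part over $v\in\Omega$ is the bijection $(a,u)\mapsto[a,v]+u$. By the graded Nakayama lemma it is an isomorphism.

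Consider the Lie subalgebra $\mathfrak L=\mathcal O(Y)\otimes\mathfrak g_0$ of $\mathcal B(Y)$. Its subalgebra $\mathcal O(G^-)\otimes\mathfrak n$ maps isomorphically onto the Lie algebra of vector fields on $G^-$. Let $p_i$ be the element corresponding to $\partial/\partial q_i$. Then
$$[p_i,q_j]=\delta_{ij},\qquad[p_i,p_j]=0,\qquad[z,p_i]=-d_ip_i.$$
Put
$$h=z-\sum_id_iq_ip_i.$$
This element commutes with all $p_i$ and with $\mathcal O(G^-\times\Omega)$. On $\mathcal O(\mathfrak s)$ one has $\operatorname{ad}h=\operatorname{ad}z$.

We claim that $\operatorname{ad}h$ defines a non-negative grading of $\mathcal B(Y)$. Let $\mathfrak L'\subset\mathfrak L$ be the centralizer of the $q_i$. Then
$$\mathfrak L=\mathfrak L'\oplus\bigoplus_i\mathcal O(Y)p_i=\mathfrak L'\oplus(\mathcal O(Y)\otimes\mathfrak n).$$
Hence $\mathfrak L'\cong\mathcal O(Y)\otimes(\mathfrak g_0/\mathfrak n)$, and all weights of $z$ on $\mathfrak L'$ are non-negative.

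The operators $\operatorname{ad}p_i$ preserve $\mathfrak L'$ and lower weights, so they act locally nilpotently. Together with the multiplications by the $q_i$, they make $\mathfrak L'$ a module over a Weyl algebra. Such a module is generated over $\mathbb C[q_1,\dots,q_r]$ by the common kernel $\mathfrak L''$ of the $\operatorname{ad}p_i$. On $\mathfrak L''$ one has $\operatorname{ad}h=\operatorname{ad}z$.

The algebra $\mathcal B(Y)$ is generated by $\mathcal O(Y)$, the $p_i$ and $\mathfrak L''$. So it is generated by eigenvectors of $\operatorname{ad}h$ with non-negative integer eigenvalues, which proves the claim. Since $[h,f]=0$, the same is true of $\mathcal B(Y_f)$.

The form $\xi$ is $\mathfrak n$-invariant and has weight $-m$. Therefore $w=\xi^{-2}W$ commutes with the $p_i$ and the $q_i$, and
$$[h,w]=[z,w]=2m\,w.$$
As $m>0$, the graded algebras $\mathcal B(Y_f)$ and $\mathcal A(Y_f)=\mathcal B(Y_f)/(w)$ have the same component of degree zero. Both gradings are inner. Now apply Theorem 2.3. ∎

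**5.3. Theorem.** *Assume that $[\mathfrak g_1,\mathfrak g_1]\ne0$ and that every non-zero element of $X$ is extremal. Then Quillen's theorem holds for $\mathfrak g$.*

*Proof.* Call an open subset $V\subset\mathbb P$ *good* if $F_K(V')=0$ for all open $V'\subset V$. By (6), a union of good subsets is good. Let $Z$ be the complement of the largest good subset. It is $\Gamma$-stable, and $Z\subset\mathbb PX$ by 3.3.2 and (6). By 3.3.1 it suffices to show that $Z$ is empty.

Suppose that $Z$ has an irreducible component $Z_1$. Every $z$ as in 5.1 defines a cocharacter of $\Gamma$, and there are only countably many conjugacy classes of cocharacters. For each $z$, the $\Gamma$-translates of the $z$-extremal lines form a constructible set, which depends only on this class. These sets cover $Z_1(\mathbb C)$. Since $\mathbb C$ is uncountable, one of them contains a dense open subset of $Z_1$. Fix the corresponding $z$. Then
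$$Z_1\subset\Theta:=\overline{\Gamma\cdot\mathbb P(\mathfrak g_1(m))}.$$
Moreover, as the components of $Z$ are $\Gamma$-stable, $Z_1$ contains a $z$-extremal line $\mathbb Cx$ which lies on no other component.

A derivation $\partial$ of $\mathfrak g$ with $[\operatorname{ad}z,\partial]=k\partial$ and $k\ne0$ equals $-k^{-1}\operatorname{ad}(\partial z)$. Hence the part of negative weight of $\operatorname{Lie}\Gamma$ is $\operatorname{ad}\mathfrak n$. The part of non-negative weight preserves $\mathfrak g_1(m)$. It follows that the irreducible variety $\Theta$ has dimension at most $\dim\mathfrak n+\dim\mathbb P(\mathfrak g_1(m))$.

Construct $Y$ for $x$ as in 5.2, taking $\Omega$ disjoint from the other components of $Z$. Under the cocharacter defined by $z$, every point of $Y$ has a limit in $\Omega$. Therefore $Y$ is also disjoint from these components.

The irreducible variety $\Theta\cap Y$ contains the closed subvariety $G^-\times\Omega\times\{0\}$ of $Y$. By the dimension estimate they coincide. Thus
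$$\emptyset\ne Z\cap Y\subset G^-\times\Omega\times\{0\}.\tag{7}$$

Let $V\subset Y$ be open. By (7) there are $f_1,\dots,f_k\in\mathcal O(G^-\times\Omega)$ such that $V'=\bigcup Y_{f_i}$ satisfies $V'\cap Z=V\cap Z$. All intersections of the $Y_{f_i}$ are again of the form $Y_f$, so $F_K(V')=0$ by 5.2.1 and (6).

Apply (6) to the covering of $V$ by $V\cap V'$ and $V\setminus Z$, and to the analogous covering of $V'$. Since $\mathbb P\setminus Z$ is good, we obtain
$$F_K(V)\simeq F_K(V\cap V')\simeq F_K(V')=0.$$
Hence $Y$ is good, which contradicts (7). ∎

**5.3.1. Remark.** The assumptions of the theorem pass from $\mathfrak g$ to its product with an even abelian Lie algebra. Consequently $K_n(\widetilde U[s_1,\dots,s_k])=K_n(\widetilde U)$ for all $n$ and $k$. A commutative $\mathbb C$-algebra of finite type with this property is regular [CHW], whereas $\widetilde U$ has infinite global dimension as soon as $X\ne0$.

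**5.4. Lemma.** *For the superalgebras in the first list of Theorem B, every non-zero $x\in X$ is extremal.*

*Proof.* Let $\mathfrak g$ be one of $\mathfrak{gl}$, $\mathfrak{osp}$, $\mathfrak{pe}$, and let $L$ be its natural module. Then $x^2=0$ on $L$. Choose a decomposition into $\mathbb Z_2$-graded subspaces
$$L=L(-1)\oplus L(0)\oplus L(1),\qquad L(1)=\operatorname{Im}x,\qquad L(0)\oplus L(1)=\operatorname{Ker}x.$$
For $\mathfrak{osp}$ and $\mathfrak{pe}$ one has $\operatorname{Ker}x=(\operatorname{Im}x)^\perp$. In these cases take $L(-1)$ isotropic and dual to $L(1)$, and take $L(0)$ orthogonal to both.

Let $z$ act on $L(i)$ by $i$. Then $z\in\mathfrak g_0$ and $[z,x]=2x$, and all eigenvalues of $\operatorname{ad}z$ are integers not exceeding $2$. An even operator commuting with $x$ preserves $\operatorname{Im}x$ and $\operatorname{Ker}x$, so it has no component of negative weight. Thus $x$ is $z$-extremal. For $\mathfrak{sl}(m|n)$ with $m\ne n$, subtract a suitable scalar from $z$.

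For $\mathfrak q(n)$, the module $\mathfrak g_1$ is the adjoint module of $\mathfrak g_0=\mathfrak{gl}_n$, and $X$ consists of the matrices of square zero. The same argument applies with $L=\mathbb C^n$. For $\mathfrak{psq}(n)$, the cone $X$ consists of the traceless matrices whose square is scalar. If $n$ is odd, this scalar must be zero, and the argument applies again.

Finally, let $\mathfrak g$ be $D(2,1;\alpha)$, $F(4)$ or $G(3)$. By [DS, Theorem 4.2], every element of $X$ is conjugate to a sum of root vectors for mutually orthogonal, linearly independent isotropic roots. Here the defect is one, so we may assume that $x$ is a root vector for an isotropic root $\mu$.

In all three cases $\mathfrak g_0$ is semisimple, $\mathfrak g_1$ is a simple $\mathfrak g_0$-module, and the isotropic roots are its extreme weights [K]. Let $z$ be dual to $\mu$ under the Killing form of $\mathfrak g_0$, multiplied by a positive integer so that its eigenvalues are integers. Then $\mu(z)>0$ is the largest eigenvalue on $\mathfrak g_1$. If $\beta$ is an even root with $\beta(z)<0$, then $\langle\mu,\beta^\vee\rangle<0$, so $[\mathfrak g_\beta,x]\ne0$. These spaces have distinct weights, so $x$ is $z$-extremal. ∎

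**5.5. An obstruction.** Let $\mathfrak g$ be arbitrary.

**5.5.1. Proposition.** *Let $f$ be a homogeneous $\mathfrak g_0$-invariant polynomial on $\mathfrak g_1$ of even degree $k>0$. If $f(x)\ne0$ for some $x\in X$, then $N_k(\mathfrak g)\ne0$.*

*Proof.* Let $C\subset\widetilde U$ be the four-dimensional $\mathbb Q$-algebra generated by $x$ and $\theta$, and let $I=(x)$. Since $k$ is even, $\gamma=\theta\otimes x^{\otimes k}$ is a Hochschild cycle of $C$.

Hochschild homology is graded by the degree in $x$. It can be computed by the normalized complex relative to the separable subalgebra $\mathbb Q[\theta]$. The part of degree $k$ in $x$ of that complex is concentrated in homological degrees $k-1$ and $k$. Hence Connes' operator kills $\gamma$ there, and $\gamma$ lifts to the relative negative cyclic homology group $HC^-_k(C,I)$.

For a nilpotent ideal in a $\mathbb Q$-algebra, the Dennis trace lifts to an isomorphism from relative K-theory onto this group [Gw]. So the class of $\gamma$ is the Dennis trace of some $\alpha\in K_k(C,I)$. The image of $\alpha$ in $K_k(\widetilde U)$ is killed by the augmentation $\widetilde U\to\mathbb C[\theta]$, and thus lies in $N_k(\mathfrak g)$.

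Apply to this image the Dennis trace, followed by the map
$$HH_k(\widetilde U)\to\operatorname{Tor}^{\widetilde U}_k(\mathbb C,\mathbb C)$$
defined by the even trivial module. The result is the class of the bar cycle $[x|\cdots|x]$, which is the image of a generator of $H_k(\mathbb Cx,\mathbb C)$.

Extend $f$ to a cochain of $\mathfrak g$ which vanishes whenever one of the arguments is even. By invariance it is an even cocycle. Its restriction to the subalgebra $\mathbb Cx$ is a non-zero element of the line $H^k(\mathbb Cx,\mathbb C)$, because $f(x)\ne0$. It therefore pairs non-trivially with $[x|\cdots|x]$. ∎

**5.5.2. Proof of Theorem B.** The first assertion follows from 5.3 and 5.4. By Kac's classification [K], the classical simple superalgebras not covered by it are the three families of the second assertion.

For $\mathfrak{psl}(n|n)$ and $\mathfrak{spe}(n)$, use the usual block realizations, in which the upper right block of $\mathfrak{spe}(n)$ is symmetric. Let $f$ be the determinant of the upper right block. Let $x$ have the identity matrix in this block and zeros elsewhere. For $\mathfrak{psq}(2n)$, take $f(y)=\operatorname{tr}y^2$ and $x=\operatorname{diag}(1_n,-1_n)$.

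In each case $f$ is $\mathfrak g_0$-invariant, $x\in X$ and $f(x)\ne0$. Apply 5.5.1 to the even powers of $f$. ∎

**5.6. Projective modules from the ghost centre.** Let $\mathfrak g$ be spanned by an even central element $c$ and odd elements $x_1,\dots,x_4$, with $[x_i,x_j]=2\delta_{ij}c$. The element $T=x_1x_2x_3x_4$ anticommutes with $\mathfrak g_1$ and satisfies $T^2=c^4$. It is the Casimir's ghost of [G].

The subalgebra $\mathcal Z=\mathbb C[c,T\theta]$ of $\widetilde U$ is central and is isomorphic to the ghost centre $\mathbb C[c,T]$. Sending $T\theta$ to $(c^2,-c^2)$ identifies it with
$$\{(f_+,f_-)\in\mathbb C[c]^2\mid f_+\equiv f_-\bmod c^2\}.$$
For $a\in\mathbb C$ put
$$I_a=\{(f_+,f_-)\in\mathbb C[c]^2\mid f_+\equiv(1+ac)f_-\bmod c^2\}.$$
This is the invertible $\mathcal Z$-module obtained by gluing two trivial line bundles by the unit $1+ac$ of $\mathbb C[c]/(c^2)$. One has $I_a\otimes_{\mathcal Z}I_b\cong I_{a+b}$. Hence $P_a=I_a\otimes_{\mathcal Z}\widetilde U$ is a finitely generated projective $\widetilde U$-module.

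**5.6.1. Proposition.** *The classes of the modules $P_a$ in $K_0(\mathfrak g)$ are pairwise distinct. In particular, $N_0(\mathfrak g)$ is uncountable.*

*Proof.* Let $U$ act on $\mathbb C[c]\otimes\Lambda(e_1,e_2)$ by
$$x_{2j-1}=e_j+c\,\partial_j,\qquad x_{2j}=\sqrt{-1}\,(e_j-c\,\partial_j).$$
The two choices of parity give $\widetilde U$-modules $\Sigma_\pm$, on which $T\theta$ acts by $\pm c^2$. Among the products of distinct $x_i$, only $T$ has a non-zero supertrace. Therefore
$$\operatorname{tr}_{\Sigma_+}u\equiv\operatorname{tr}_{\Sigma_-}u\pmod{c^2}\qquad\text{for all }u\in\widetilde U.\tag{8}$$

Put $\widehat U=\mathbb C[[c]]\otimes_{\mathbb C[c]}\widetilde U$. For an invertible matrix $g$ over $\widehat U[c^{-1}]$, set
$$\Delta(g)=\det\nolimits_{\Sigma_+}(g)\big/\det\nolimits_{\Sigma_-}(g)\in\mathbb C((c))^\times.$$
If $g$ is invertible over $\widetilde U[c^{-1}]$, then $\Delta(g)$ is a monomial in $c$.

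If $g$ is invertible over $\widehat U$, write $g=g_0g_1$, where $g_0$ has entries in $\mathbb C[\theta]$ and $g_1\equiv1$ modulo the ideal generated by the $x_i$. This ideal is topologically nilpotent, so $\log g_1$ is defined. By (8) and the formula $\det=\exp\operatorname{tr}\log$, we get $\Delta(g)\in\mathbb C^\times(1+c^2\mathbb C[[c]])$.

Now suppose that $P_a\oplus\widetilde U^k\cong P_b\oplus\widetilde U^k$. After tensoring with $I_{-b}$ we may assume that $b=0$. The module $P_a$ has the basis $1$ over $\widetilde U[c^{-1}]$, and the basis $u=(1+ac,1)$ over $\widehat U$. Compare both with a basis of the free module $P_a\oplus\widetilde U^k$. This expresses $\operatorname{diag}(u,1,\dots,1)$ as a product of a matrix invertible over $\widetilde U[c^{-1}]$ and a matrix invertible over $\widehat U$.

Applying $\Delta$, we find that $(1+ac)^4\in1+c^2\mathbb C[[c]]$. Hence $a=0$. ∎

## 6. Questions

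**6.1.** Are all finitely generated projective modules stably free for $\mathfrak{psl}(n|n)$, $\mathfrak{spe}(n)$ and $\mathfrak{psq}(2n)$? The classes constructed in 5.5.1 have degree at least two.

**6.2.** By 5.5.1, Quillen's theorem can hold only if all homogeneous $\mathfrak g_0$-invariant polynomials of positive degree on $\mathfrak g_1$ vanish on $X$. For classical simple Lie superalgebras this condition is also sufficient, by 5.5.2. Is it sufficient for the simple Lie superalgebras of Cartan type?
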